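# Sampling raises the Lasso rate to a power: minimax estimation of a sparse drift equation in high-dimensional Ornstein–Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate one $s$-sparse row of the drift matrix of an Ornstein–Uhlenbeck process from $d$ coordinates, observed with step $\Delta$ up to time $T$. The other rows may be dense, and further coordinates may be hidden. The benchmark is the Lasso rate $r=\sqrt{s\log(ed/s)/T}$ of a continuous record. We prove that at a fixed step the minimax error is $r^{\gamma(\Delta)+o(1)}$, and we identify $\gamma(\Delta)$ as a ratio of hitting probabilities of planar Brownian motion. The exponent lies strictly between $0$ and $1$ below the Nyquist step and tends to $0$ at that step. For small steps, the rate $r$ is attainable if and only if $\Delta^2\log(1/r)$ stays bounded. The upper bounds are attained by a Dantzig selector applied to linearly filtered data. The lower bounds hold for all estimators, and they persist without hidden coordinates when $d$ is polynomially large in the sample size.

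## 1 Introduction

Networks of interacting quantities evolve in continuous time but are recorded at discrete times. A basic task is to estimate the equation of one node, which depends on few other nodes, when little is known about the rest of the network. This paper determines how much accuracy is lost to sampling.

Consider the stationary solution of
$$dX_t=-AX_t\,dt+dW_t ,\qquad X_t\in\mathbb R^D, \tag{1}$$
where $W$ is a standard Brownian motion. We observe the first $d\le D$ coordinates at times $0,\Delta,\dots,n\Delta=T$. The first row of $A$ is $(\theta,0)$, where $\theta\in\mathbb R^d$ has at most $s$ non-zero entries. Our goal is to estimate $\theta$.

Bento, Ibrahimi and Montanari [3] studied a single sparse row of (1) and asked how learning depends on the spacing of the samples. Their theorems concern a continuous record and the Euler recursion. For a sparse matrix and a continuous record, Lasso-type estimators and their optimality are treated in [5, 9, 11].

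Our starting point is the work of Amorino, Pina and Podolskij [1] on the discretely observed Lasso. Their discretization error for (1) is negligible when $d^4n\Delta^2\to0$, and they ask whether conditions of this type can be relaxed. Dexheimer and Jeszka [8] reduce the squared discretization error to order $\Delta^2\|A\|_F^4$. Both results require a polynomially small step, and neither gives a lower bound on the cost of sampling. In fixed dimension, higher-order contrasts reduce the bias [15, 23], and the obstruction at a fixed step is aliasing [14, 17].

We show that in high dimension there is a cost at every step below the aliasing threshold, and we compute it. With $r=\sqrt{s\log(ed/s)/T}$, the minimax error satisfies
$$\mathcal R=r^{\gamma(\Delta)+o(1)}\quad\text{for fixed }\Delta,\qquad\qquad c\,r^{1-c\Delta^2}\le \mathcal R\le C\,r^{1-C\Delta^2}\quad\text{for small }\Delta .$$
When $r$ is polynomially small in $T$, sampling therefore costs at most a constant factor exactly when $\Delta^2\log T=O(1)$.

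Both bounds come from one inequality for periodic holomorphic functions, Proposition 3.1, combined with convex duality. Several ingredients have precedents. The estimator is an instrumental-variable Dantzig selector [4, 12], and filtering a stochastic equation before instrumenting it is the idea of weak-form estimation [21]. Its concentration analysis follows [2]. The duality between linear procedures and hardest subproblems is in the spirit of [10]. Exponents given by harmonic measure are known in analytic continuation [7, 13]. The positivity argument behind Proposition 3.1 comes from rational approximation of Markov functions [22]. To our knowledge, the exponent, the sharp sampling condition and the lower-bound construction are new.

Section 2 states the results and Section 3 the interpolation inequality. Section 4 discusses what remains open. All remaining proofs are in Section 5.

### 1.1 Notation

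We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. The set of $s$-sparse vectors of norm at most one is $U_s$, and $\|x\|_{(s)}=\max_{u\in U_s}u^\top x$. The numerical range of $A$ is $\mathcal W(A)=\{u^*Au:u\in\mathbb C^D,\ \|u\|=1\}$. Positive constants $c,C$ may change from line to line. They never depend on $s,d,D$ or $n$.

Let $\mathbb H=\{\operatorname{Re}z>0\}$ and
$$S=S_\Delta=\{z\in\mathbb H:\ |\operatorname{Im}z|<\pi/\Delta\}.$$
The boundary of $S$ consists of a segment of the imaginary *axis* and two horizontal *sides*. A *body* is a compact convex subset of $\mathbb H$ that has non-empty interior and is symmetric about the real line. For a body $K$, the set $K^\#=K+(2\pi i/\Delta)\mathbb Z$ consists of $K$ and its aliases. A function is *periodic* if it has period $2\pi i/\Delta$, and *real* if $F(\bar z)=\overline{F(z)}$.

### 1.2 Assumptions

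Fix a body $K$ and a real interior point $a$ of $K$. Put
$$M=\min_K\operatorname{Re}z,\qquad L=\max_K|z|,\qquad \Delta_*=\pi/\max_K\operatorname{Im}z .$$
We call $\Delta_*$ the Nyquist step.

**Assumption 1.** $\mathcal W(A)\subset K$.

**Assumption 2.** The first row of $A$ is $(\theta,0)$, with $\theta\in\mathbb R^d$ and $\|\theta\|_0\le s$. Here $3\le s\le d$.

Assumption 1 gives $\|A\|\le2L$ and $\|e^{-tA}\|\le e^{-Mt}$. The stationary covariance solves $AC_\infty+C_\infty A^\top=I$. Testing this equation on eigenvectors of $C_\infty$ shows that its spectrum lies in $[1/(2L),1/(2M)]$.

**Remark 1.1.** The main example is $K=\{|z|\le L,\ \operatorname{Re}z\ge M\}$. It covers every linear drift with $\|A\|\le L$ and $x^\top Ax\ge M\|x\|^2$, that is, the Lipschitz and monotonicity conditions of [1]. The matrices in our lower bounds satisfy these two conditions, so the results also hold for this smaller class.

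## 2 Main results

### 2.1 The minimax rate

The minimax error $\mathcal R$ is the infimum of those $\varepsilon$ for which some estimator satisfies $\mathbb P_A(\|\hat\theta-\theta\|>\varepsilon)\le1/8$ for all admissible $A$. Our theorems hold for each of two experiments:

* **Partial observation:** $D\ge d$ is arbitrary and unknown.
* **Full observation:** $D=d$. For the lower bounds only, we then assume $d\ge(sn)^3$.

Throughout, $\ell=s\log(ed/s)$ and $r=\sqrt{\ell/T}$.

Let $\Delta<\Delta_*$, so that $K\subset S$. For a planar Brownian motion started at $z$, define
$$f(z)=\mathbb P_z(\text{it leaves }S\text{ before hitting }K),\qquad g(z)=\mathbb P_z(\text{it hits the imaginary axis before }K^\#).$$
Both functions vanish on $K$, and $h=f-g\ge0$ on $S$. The exponent is
$$\gamma(\Delta)=\liminf_{z\to K,\ z\notin K}\ \frac{2g(z)}{f(z)+g(z)} . \tag{2}$$

**Proposition 2.1.** For $0<\Delta<\Delta_*$ we have $0<\gamma(\Delta)<1$. Moreover, $1-\gamma(\Delta)\asymp\Delta^2$ as $\Delta\to0$, and $\gamma(\Delta)\to0$ as $\Delta\uparrow\Delta_*$.

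**Theorem 2.2 (fixed step).** Let Assumptions 1 and 2 hold.

(i) Let $\Delta<\Delta_*$ and $\delta>0$. There are $c,C,r_0>0$, depending only on $K,\Delta,\delta$, such that for $r\le r_0$,
$$c\,r^{\gamma(\Delta)+\delta}\le\mathcal R\le C\,r^{\gamma(\Delta)-\delta}.$$

(ii) If $\Delta\ge\Delta_*$, then $\mathcal R\ge\pi/\Delta$ for every $T$.

**Theorem 2.3 (small step).** Let Assumptions 1 and 2 hold. There are $\Delta_0,c,C,r_0>0$, depending only on $K$, such that for all $\Delta\le\Delta_0$ and $r\le r_0$,
$$c\,r^{1-c\Delta^2}\le\mathcal R\le C\,r^{1-C\Delta^2}.$$
In particular, along any sequence with $\Delta\le\Delta_0$ and $r\to0$, we have $\mathcal R=O(r)$ if and only if $\Delta^2\log(1/r)=O(1)$.

The upper bound also applies row by row to a sparse matrix.

**Corollary 2.4.** Let $D=d$, let Assumption 1 hold, and let every row of $A$ be $s$-sparse. Suppose that $\Delta\le\Delta_0$, $\Delta^2\log T\le1$ and $s\log(ed)\le cT$. With probability at least $1-d^{-2}$, all rows are estimated with error at most $C\sqrt{s\log(ed)/T}$.

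**Remark 2.5.** With full observation, fixed $d$ and $\Delta<\Delta_*$, the principal logarithm of the least-squares estimate of $e^{-\Delta A}$ gives the rate $T^{-1/2}$. The exponent then equals $1$ up to the Nyquist step and drops to $0$ there. The intermediate exponents of Theorem 2.2 are caused by high dimension or by hidden coordinates.

### 2.2 The estimator

To a real sequence $(p_k)_{k\ge0}$ we attach
$$P(z)=\sum_{k\ge0}p_ke^{-k\Delta z},\qquad \|P\|_\Delta^2=\frac1\Delta\sum_kp_k^2=\frac1{2\pi}\int_{-\pi/\Delta}^{\pi/\Delta}|P(i\omega)|^2d\omega ,$$
and likewise $Q$ to $(q_k)$. Let $\kappa=M/(6L)$. The pair $(P,Q)$ is a *$(b,V)$-filter* if
$$\sup_K|P(z)-zQ(z)|\le b,\qquad \sup_K|Q-1|\le\kappa,\qquad \|P\|_\Delta^2+\|Q\|_\Delta^2\le V^2 . \tag{3}$$
It has *length* $J$ if $p_k=q_k=0$ for $k>J$. These constraints are convex and do not involve the data.

Let $\bar X_i\in\mathbb R^d$ be the observation at time $i\Delta$, and let $n'=n-J+1$. Put
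$$\hat C_k=\frac1{n'}\sum_{i=0}^{n'-1}\bar X_i\bar X_{i+k}^\top,\qquad \hat G_P=\sum_kp_k\hat C_k,\qquad \hat G_Q=\sum_kq_k\hat C_k .$$
The estimator is a solution of the convex program
$$\hat\theta\in\arg\min\big\{\|\vartheta\|_1:\ \|\hat G_Pe_1-\hat G_Q\vartheta\|_{(s)}\le\lambda\big\}. \tag{4}$$
The choice $P=(1-e^{-\Delta z})/\Delta$, $Q=1$ gives the estimating equation of the Euler contrast. Longer filters trade the bias $b$ against the noise amplification $V$.

**Proposition 2.6.** Let Assumptions 1 and 2 hold and let $\Delta\le\Delta_*$. There are $c,C_0,C$, depending only on $K$, with the following property. Take a $(b,V)$-filter of length $J$ with $(J+1)\Delta\le r^{-2}/2$ and $Vr\le c$, and set $\lambda=C_0(b+Vr)$. Then, with probability at least $1-e^{-\ell}$,
$$\|\hat\theta-\theta\|\le C(b+Vr).$$
The statement remains true if $\ell$ is replaced by any larger number, with $r=\sqrt{\ell/T}$.

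## 3 The interpolation inequality

A periodic pair $(P,Q)$ cannot satisfy $P=zQ$ unless it vanishes. The next result quantifies this fact. Without the factors involving $h$, it would be the classical two-constants theorem.

**Proposition 3.1.** Let $K$ be a body, let $\Delta_1<\Delta_*$, and let $\Gamma\subset S_{\Delta_1}$ be compact. There is $C=C(K,\Delta_1,\Gamma)$ such that the following holds for all $\Delta\le\Delta_1$.

Let $P,Q$ be real periodic functions that are bounded on the closure of $\mathbb H\setminus K^\#$ and holomorphic in a neighbourhood of it. Put $E=P-zQ$. Suppose that $V>0$, $0<B_2\le B_1$, and
$$\int_{-\pi/\Delta}^{\pi/\Delta}\frac{|P(i\omega)|^2+|Q(i\omega)|^2}{(1+|\omega|)^4}\,d\omega\le V^2,\qquad \sup_{\partial K}|Q|\le B_1,\qquad\sup_{\partial K}|E|\le B_2 .$$
Then, on $\Gamma\setminus K$,
$$|Q|\le C\,V^{g}B_1^{1-g}\,(B_2/B_1)^{h/2}, \tag{5}$$
$$|E|\le C\,V^{g}B_2^{1-g}\,(B_1/B_2)^{h/2}. \tag{6}$$

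Inequality (5) shows that a filter with small bias must have a large norm, and it yields the lower bounds. Inequality (6), applied to Cauchy transforms of dual certificates, shows that good filters exist. The proof is in Section 5.4.

## 4 Conclusions and outlook

For a sparse equation inside an otherwise unrestricted linear network, Theorems 2.2 and 2.3 give the minimax exponent at every step and the exact condition for attaining the continuous-record rate.

Our lower bounds use dense rows or hidden coordinates. They do not apply when all coordinates are observed and all rows are sparse, so the condition in Corollary 2.4 is only shown to be sufficient. We have not determined the subpolynomial factor in Theorem 2.2, nor the smallest dimension at which the loss appears under full observation. Nonlinear drifts, whose generators have unbounded numerical range, are not covered.

## 5 Proof of main results

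We use standard facts on harmonic measure and subharmonic functions, for which see [18].

### 5.1 The hitting probabilities

The functions $g$ and $h$ are positive and harmonic in $S\setminus K$, and they vanish on $\partial K$. Transport them by the Riemann map of the exterior of $K$, which extends to a homeomorphism of the boundaries. They extend harmonically across the unit circle by reflection, and their radial derivatives there are positive by Hopf's lemma. Hence $h/g$ extends continuously to $\partial K$, with values in $(0,\infty)$. By (2),
$$\gamma=\frac2{2+\Lambda},\qquad \Lambda=\max_{\partial K}\frac hg . \tag{7}$$

**Lemma 5.1.** Let $\Gamma\subset\mathbb H\setminus K$ be compact. For all small $\Delta$, we have $g\ge c$ and $c\Delta^2\le h\le C\Delta^2$ on $\Gamma$.

*Proof.* With probability at least $c$, the motion reaches the axis while avoiding $K$ and staying in a fixed bounded set. For small $\Delta$ this set meets no alias, so $g\ge c$. Next put
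$$G(z)=\log\Big|\frac{\sinh(\Delta(z+a)/2)}{\sinh(\Delta(z-a)/2)}\Big|,\qquad \chi(z)=2\log\Big|\frac{\cosh(\Delta(z+a)/4)}{\cosh(\Delta(z-a)/4)}\Big| .$$
Both $G$ and $1-g$ are bounded, periodic and harmonic in $\mathbb H\setminus K^\#$, and both vanish on the axis. On $\partial K$ we have $G\asymp1$, uniformly for small $\Delta$. The maximum principle gives $1-g\asymp G$.

The function $\chi$ is bounded and harmonic in $S$, vanishes on the axis and equals $G$ on the sides. Locally uniformly, $\chi=\frac14a\Delta^2\operatorname{Re}z+O(\Delta^4)$. The function $h$ vanishes on the axis and on $K$, and equals $1-g$ on the sides. Comparing boundary values in $S\setminus K$ gives
$$c\,(\chi-\max_K\chi)\le h\le C\chi .$$
This proves the upper bound. It proves the lower bound at $z=2L$, and Harnack's inequality extends it to $\Gamma$. ∎

*Proof of Proposition 2.1.* The first claim follows from (7). On a fixed curve around $K$, Lemma 5.1 gives $c\Delta^2g\le h\le C\Delta^2g$. The maximum principle extends this to the region between the curve and $K$, so $\Lambda\asymp\Delta^2$.

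Let $\mathcal E$ denote the Dirichlet integral over $S\setminus K$. The normal derivative of $g$ vanishes on the sides, by symmetry and periodicity. By Green's formula, $\mathcal E(f)$ and $\mathcal E(g)$ are therefore the fluxes of $f$ and $g$ through $\partial K$. Hence $\mathcal E(f)\le(1+\Lambda)\mathcal E(g)$.

The test function $(1-\operatorname{Re}z/M)_+$ gives $\mathcal E(g)\le2\pi/(M\Delta)$. Let $\delta=\pi/\Delta-\pi/\Delta_*$. Every circle of radius between $2\delta$ and $c$ around a highest point of $K$ contains an arc on which $f$ passes from $0$ to $1$. By Cauchy–Schwarz, $\mathcal E(f)\ge(2\pi)^{-1}\log(c/(2\delta))$. Thus $\Lambda\to\infty$ as $\Delta\uparrow\Delta_*$. ∎

We prove Theorems 2.2(i) and 2.3 together, by working in either of two regimes.

* **(F)** The step $\Delta<\Delta_*$ is fixed, and $0<\nu_-<\Lambda<\nu_+$. Constants may depend on $K,\Delta,\nu_\pm$.
* **(S)** We have $\Delta\le\Delta_0$, $\nu_-=c\Delta^2$ and $\nu_+=C\Delta^2$. Constants depend only on $K$.

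It suffices to show that, for small $r$,
$$c\,r^{2/(2+\nu_-)}\le\mathcal R\le C\,r^{2/(2+\nu_+)} . \tag{8}$$
Below, $g_\pm$ and $h_\pm$ denote the functions attached to bodies $K_\pm$.

**Lemma 5.2.** In both regimes the following objects exist. In (S) they do not depend on $\Delta$.

(a) A body $K_+$ with $K\subset\operatorname{int}K_+$, and a smooth Jordan curve $\Gamma_+\subset S$ around $K_+$, such that $g_+\ge c$ and $h_+\le\nu_+g_+$ on $\Gamma_+$.

(b) A body $K_-\subset\operatorname{int}K$, and a Jordan domain $O\ni a$ with compact closure in $S$, such that the harmonic measure $\varpi$ of $O$ at $a$ satisfies
$$\int g_-\,d\varpi\ge c,\qquad\int h_-\,d\varpi\ge\nu_-\int g_-\,d\varpi .$$

*Proof.* In (S), fix any such $K_\pm$ and $\Gamma_+$, let $O$ be the inside of $\Gamma_+$, and apply Lemma 5.1 to $K_\pm$.

In (F), take $K_\pm=a+(1\pm t)(K-a)$. As $t\downarrow0$, the hitting times of $K_\pm$ and $K_\pm^\#$ converge almost surely to those of $K$ and $K^\#$. For $K_-$ this uses that a motion started on $\partial K$ enters $\operatorname{int}K$ at once. Hence $g_\pm\to g$ and $h_\pm\to h$ pointwise. By harmonicity, the convergence is locally uniform in $S\setminus K$.

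For (a), choose $\Gamma_+$ so close to $K$ that $h<\nu_+g$ on it, and then take $t$ small. For (b), let $B$ be a small disc centred at a maximizer in (7), so that $h>\nu_-g$ on $\bar B\setminus K$. Put $O=B\cup\operatorname{int}K$. On $\partial O\cap K$ we have $g=h=0$, and $\varpi(\partial O\setminus K)>0$. Thus $\int h\,d\varpi>\nu_-\int g\,d\varpi>0$. Now take $t$ small and use bounded convergence. ∎

### 5.2 The upper bound

Put $\varrho=e^{-a\Delta}$ and $\mathbf R=(\varrho^{|i-j|})_{0\le i,j\le n}$.

**Lemma 5.3.** Under Assumption 1 and for $\Delta\le\Delta_*$, the covariance matrix of $(X_{i\Delta})_{0\le i\le n}$ lies between $c\,\mathbf R\otimes I$ and $C\,\mathbf R\otimes I$. Also $\|\mathbf R\|\le C/\Delta$. The constants depend only on $K$.

*Proof.* The samples form an autoregression with matrix $F=e^{-\Delta A}$ and innovation covariance between $c\Delta I$ and $C\Delta I$. We have $\|F\|\le1-c\Delta$ and $\|I-F\|\le C\Delta$. For $|w|=1$, all singular values of $I-wF$ are therefore of order $\Delta+|1-w|$. So the spectral density is of order $\Delta(\Delta+|1-w|)^{-2}I$. The spectral density of $\mathbf R$ has the same order. ∎

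*Proof of Proposition 2.6.* Let $G_P,G_Q$ be the expectations of $\hat G_P,\hat G_Q$. They are the upper left $d\times d$ blocks of $C_\infty P(A)^\top$ and $C_\infty Q(A)^\top$. Since $A^\top e_1=(\theta,0)$, the vector $G_Pe_1-G_Q\theta$ consists of the first $d$ entries of $C_\infty(P(A)-AQ(A))^\top e_1$.

The Crouzeix–Palencia theorem [6] states that $\|F(A)\|\le(1+\sqrt2)\sup_{\mathcal W(A)}|F|$ for $F$ holomorphic near $\mathcal W(A)$. With (3), it gives
$$\|G_Pe_1-G_Q\theta\|\le Cb,\qquad u^\top G_Qu\ge\|u\|^2/(4L)\quad\text{for all }u. \tag{9}$$

For a Gaussian vector $\xi\sim N(0,\Sigma)$, the Hanson–Wright inequality [20] bounds the deviation of $\xi^\top B\xi$ from its mean by $C\|\Sigma\|(\|B\|_F\sqrt x+\|B\|x)$, with probability at least $1-2e^{-x}$.

Fix $u,v\in U_s$. Then $u^\top\hat G_Qv$ is a quadratic form in $(u^\top\bar X_i,v^\top\bar X_i)_i$, and $\|\Sigma\|\le C/\Delta$ by Lemma 5.3. Its matrix satisfies $\|B\|_F\le\|q\|/\sqrt{n'}$ and $\|B\|\le\|q\|_1/n'$. We have $\|q\|\le V\sqrt\Delta$, $\|q\|_1\le V\sqrt{(J+1)\Delta}\le V/r$ and $n'\Delta\ge T/2$. For $x=10\ell$ the deviation is thus at most $CVr$. The same holds for $\hat G_P$.

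Take $1/4$-nets on all supports of size $s$. They give at most $(9ed/s)^{2s}\le e^{7\ell}$ pairs $(u,v)$. By a union bound, with probability at least $1-e^{-\ell}$,
$$\sup_{u,v\in U_s}\big(|u^\top(\hat G_P-G_P)v|+|u^\top(\hat G_Q-G_Q)v|\big)\le CVr . \tag{10}$$

On this event $\theta$ is feasible in (4) for large $C_0$, by (9) and $\|\theta\|\le2L$. Hence $u=\hat\theta-\theta$ satisfies $\|\hat G_Qu\|_{(s)}\le2\lambda$. Since $\|\hat\theta\|_1\le\|\theta\|_1$, it also satisfies $\|u\|_1\le2\sqrt s\|u\|$. Splitting the ordered entries of $u$ into blocks of size $s$ shows that $u\in3\|u\|\operatorname{conv}U_s$. By (9) and (10),
$$\Big(\frac1{4L}-9CVr\Big)\|u\|^2\le u^\top\hat G_Qu\le6\lambda\|u\| .$$
The claim follows when $Vr\le c$. ∎

**Proposition 5.4.** In both regimes and for every $0<b\le1$, there is a $(b,V)$-filter with $V=Cb^{-\nu_+/2}$ and length $J\le C\Delta^{-1}\log(e/b)$.

*Proof.* Let $V=C_1b^{-\nu_+/2}$, where $C_1$ is large and the constants $C$ below do not depend on it. We first find a pair of infinite length that satisfies (3) with $b/2$ and $\kappa/2$.

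Suppose that there is none. As $(P,Q)$ ranges over the ball of radius $V$, the pairs $(2(P-zQ)/b,\ 2(1-Q)/\kappa)$ form a convex subset of $C(K)^2$. This set misses the open unit ball of the supremum norm. The Hahn–Banach theorem gives complex measures $\alpha,\beta$ on $K$, of total variation at most $2/b$ and $2/\kappa$, such that
$$\operatorname{Re}\Big[\int(P-zQ)\,d\alpha+\int(1-Q)\,d\beta\Big]\ge1$$
for all these $(P,Q)$. After averaging each measure with its conjugate reflection, all the integrals are real. Taking $P=Q=0$ gives $\beta(K)\ge1$. Minimizing over the ball gives
$$\Delta\sum_{j\ge0}\Big[\Big(\int e^{-j\Delta\xi}\,d\alpha\Big)^2+\Big(\int e^{-j\Delta\xi}(\xi\,d\alpha+d\beta)\Big)^2\Big]\le\frac{C}{V^2}. \tag{11}$$

Let $k(u)=\Delta/(1-e^{-\Delta u})$ and
$$Q^*(z)=\int k(\xi-z)\,d\alpha(\xi),\qquad P^*(z)=\int k(\xi-z)\,\big(\xi\,d\alpha(\xi)+d\beta(\xi)\big).$$
These functions are real, periodic, holomorphic off $K^\#$, and bounded on $\mathbb H\setminus K_+^\#$. On the axis, expand $k$ as a geometric series. Parseval's identity and (11) show that their $L^2$ norms over one period are at most $C/V$.

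Write $E^*=P^*-zQ^*=E_1+E_2$, where
$$E_1(z)=\int(\xi-z)k(\xi-z)\,d\alpha(\xi),\qquad E_2(z)=\int k(\xi-z)\,d\beta(\xi).$$
The function $E_1$ is holomorphic in all of $S$, and $|E_2|\le C$ on $\Gamma_+\cup\partial K_+$.

Apply (6) to the body $K_+$, with $B_1=C/b$ and $B_2=\max(1,\sup_{\partial K_+}|E^*|)\le B_1$. By Lemma 5.2(a), on $\Gamma_+$,
$$|E^*|\le CB_2\big(CV^{-1}B_1^{\nu_+/2}\big)^{g_+}\le\delta B_2 ,$$
where $\delta\to0$ as $C_1\to\infty$. The maximum principle for $E_1$ inside $\Gamma_+$ gives $B_2\le\delta B_2+C$. Hence $B_2\le C$ once $\delta\le1/2$. By the residue theorem,
$$1\le\beta(K)=\Big|\frac1{2\pi i}\oint_{\Gamma_+}E^*\,dz\Big|\le C\delta ,$$
which is false for large $C_1$.

Finally, delete the coefficients with index above $J$. This does not increase the norms. By Cauchy–Schwarz, it changes $P$ and $Q$ on $K$ by at most $CVe^{-M\Delta J}$. So (3) holds for some $J\le C\Delta^{-1}\log(e/b)$. ∎

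Take $b=r^{2/(2+\nu_+)}$, so that $Vr=Cb$. For small $r$ the conditions of Proposition 2.6 hold, and $e^{-\ell}\le e^{-3}<1/8$. This proves the upper bound in (8).

For Corollary 2.4, apply the same bound to each row with $\ell=s\log(ed)$. Then $r^{-C\Delta^2}\le T^{C\Delta^2}\le C$ and $de^{-\ell}\le d^{-2}$.

### 5.3 The lower bound

Theorem 2.2(ii) is classical aliasing. If $\Delta\ge\Delta_*$, then $x\pm i\pi/\Delta\in K$ for some real $x$. The two normal matrices
$$\begin{pmatrix}x&\pm\pi/\Delta\\ \mp\pi/\Delta&x\end{pmatrix}\oplus aI$$
are admissible. They have the same $e^{-\Delta A}$ and the same $C_\infty$, so the observations have the same law. Their first rows are at distance $2\pi/\Delta$.

Below the Nyquist step, we construct a system in which $Z$ enters the drift of $Y$ although their samples are almost independent.

#### 5.3.1 An almost invisible interaction

**Proposition 5.5.** In both regimes and for all small $\epsilon>0$, there is a matrix $A_2$ of size at most $C\log(1/\epsilon)$ with the following properties.

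(i) $\mathcal W(A_2)\subset K$.

(ii) Its first row is $(a,-\eta',-\tau',0,\dots,0)$, with $\tau'\ge c\,\epsilon^{2/(2+\nu_-)}$.

(iii) Let $Y,H,Z$ be the first three coordinates of (1) with $A=A_2$. The mutual information between $(Y_{i\Delta},H_{i\Delta})_{0\le i\le n}$ and $(Z_{i\Delta})_{0\le i\le n}$ is at most $C(T+1)\epsilon^2$.

*Proof.* **Step 1: a system of hidden modes.** Let $\varphi_K$ be the Riemann map from the unit disc $\mathbb D$ onto $\operatorname{int}K$, with $\varphi_K(0)=a$ and $\varphi_K'(0)>0$. Fix $t<1$ with $K_-\subset\varphi_K(t\mathbb D)$, and put $\varphi(w)=\varphi_K(tw)$. Let $m$ be the least integer with $t^m\le\epsilon^2$, and let $\Pi$ be the cyclic shift of $\mathbb R^m$. Define
$$N=\varphi(\Pi),\qquad C_N=(N+N^\top)^{-1},\qquad v=c_*(N+N^\top)^{1/2}e_1 ,$$
where $c_*\asymp1$ makes $v$ a unit vector. The matrix $N$ is real and circulant, with spectrum in $\varphi(\partial\mathbb D)$. It satisfies $NC_N+C_NN^\top=I$.

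Let $F$ be real and holomorphic on $\operatorname{int}K$, with $|F|\le C$. Write $F\circ\varphi=\sum F_jw^j$. Then $|F_j|\le Ct^j$ and $F(N)=\sum F_j\Pi^j$. Circulant matrices commute, and $\sup_{K_-}|F|\le C(\sum F_j^2)^{1/2}$. Therefore
$$v^\top F(N)C_Nv=c_*^2F(a)+O(\epsilon^2),\qquad \|F(N)^\top v\|\ge c\sup_{K_-}|F|-C\epsilon^2 . \tag{12}$$
Taking $F$ affine shows that $v$ and $(a-N)^\top v$ are linearly independent, uniformly for small $\epsilon$.

For a sequence $u=(u_k)_{k\ge0}$, put $(\nabla u)_k=(u_{k+1}-u_k)/\Delta$ and
$$|u|_*^2=\Delta\sum_{j=0}^2\sum_{k\ge0}(\nabla^ju)_k^2 .$$
Telescoping $u_k^2$ gives $|u_0|\le|u|_*$. For $y\in\mathbb R^m$, let $[y]$ be the sequence $(v^\top e^{-k\Delta N}y)_{k\ge0}$. Then $|[y]|_*\le C\|y\|$.

**Step 2: duality.** Fix a small $\eta>0$, to be chosen in Step 3. Constants in this step may depend on $\eta$. Let $\tau=(c_2\epsilon)^{2/(2+\nu_-)}$ with $c_2$ small, so that $\tau\le\eta^2$. For $y,w\in\mathbb R^m$ put
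$$x=(a-N)y-\tau(C_Nv+w). \tag{13}$$
We claim that some $y,w$ of norm at most $\eta^2$ satisfy $|[y]|_*^2+|[x]|_*^2\le\epsilon^2$.

Suppose not. The pairs $([y],[x])$ form a compact convex subset of a Hilbert space. The unit functional in the direction of its point of least norm exceeds $\epsilon$ on the whole set.

Evaluate the two components of this functional on the sequence $(e^{-k\Delta z})_k$, and call the results $P_0(z)$ and $Q_0(z)$. Each has the form
$$\sum_{j=0}^2\Phi_j(z)\Big(\frac{e^{-\Delta z}-1}{\Delta}\Big)^j,\qquad\|\Phi_j\|_\Delta\le1 .$$
The coefficients of the $\Phi_j$ decay exponentially. So $P_0,Q_0$ are real, periodic, bounded on $\overline{\mathbb H}$ and holomorphic near it. We have $|e^{-\Delta z}-1|\le\Delta|z|$ on $\overline{\mathbb H}$. Hence $P_0,Q_0$ are bounded by $C$ on $K$, and their weighted integral in Proposition 3.1 is at most $C$.

Set $Q=-Q_0$, $P=aQ-P_0$ and $E=P-zQ$. By (13), the functional equals
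$$v^\top P_0(N)y+v^\top Q_0(N)x=-v^\top E(N)y+\tau v^\top Q(N)(C_Nv+w).$$
Minimizing over $y$ and $w$ gives
$$\tau\,v^\top Q(N)C_Nv>\epsilon+\eta^2\|E(N)^\top v\|+\tau\eta^2\|Q(N)^\top v\| .$$
By (12), for small $\epsilon$,
$$C\tau\,Q(a)\ge\epsilon+\sup_{K_-}|E|+\tau\sup_{K_-}|Q| .$$

Divide $P$ and $Q$ by $Q(a)>0$. The new pair satisfies the hypotheses of Proposition 3.1 for $K_-$, with $V=C\tau/\epsilon$, $B_1=C$ and $B_2=C\tau$. By (5),
$$|Q|\le CV^{g_-}\tau^{h_-/2}\quad\text{on }\bar O .$$
On $K_-$ this holds because $g_-=h_-=0$ there. Since $\log|Q|$ is subharmonic and $Q(a)=1$, Lemma 5.2(b) yields
$$0\le\int\log|Q|\,d\varpi\le C+\Big(\log V+\frac{\nu_-}2\log\tau\Big)\int g_-\,d\varpi .$$
Thus $V\tau^{\nu_-/2}\ge c$. But $V\tau^{\nu_-/2}=Cc_2$, a contradiction for small $c_2$. This proves the claim.

The numbers $v^\top y=[y]_0$ and $v^\top x=[x]_0$ are at most $\epsilon$ in absolute value. By the linear independence from Step 1, a change of $y$ of size $O(\epsilon)$ makes both vanish. We obtain $y,w$, and $x$ given by (13), with
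$$\|y\|\le2\eta^2,\qquad\|w\|\le\eta^2,\qquad v^\top y=v^\top x=0,\qquad|[y]|_*+|[x]|_*\le C\epsilon . \tag{14}$$

**Step 3: realization as a diffusion.** Constants in this step do not depend on $\eta$. Consider a state $(Y,\xi,\zeta)\in\mathbb R\times\mathbb R^m\times\mathbb R^m$, and put $H=v^\top\xi$ and $Z=v^\top\zeta$. Take the drift matrix
$$A_1=\begin{pmatrix}a&-\eta v^\top&-\tau v^\top\\0&N&0\\0&0&N\end{pmatrix}.$$
Define a symmetric matrix $\mathsf C$ by the blocks
$$\mathsf C_{YY}=\frac1{2a},\qquad\mathsf C_{\xi\xi}=C_N,\qquad\mathsf C_{\zeta\zeta}=C_N+wv^\top+vw^\top-(v^\top w)vv^\top,$$
$$\mathsf C_{\xi Y}=\eta(a+N)^{-1}C_Nv,\qquad\mathsf C_{\zeta Y}=-y,\qquad\mathsf C_{\xi\zeta}=\frac{xv^\top-vx^\top}{\eta}.$$
Let $A_0=\operatorname{diag}(a,N,N)$. Since $\|x\|\le C\eta^2$, the matrices $A_1$ and $\mathsf C$ are within $C\eta$ of $A_0$ and $\operatorname{diag}(1/(2a),C_N,C_N)$. So $\Sigma=A_1\mathsf C+\mathsf CA_1^\top$ is within $C\eta$ of $I$. For small $\eta$, the stationary process with drift matrix $A_1$ and noise covariance $\Sigma$ exists and has covariance $\mathsf C$.

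For $t\ge0$, (14) gives
$$\mathbb E[H_tZ_0]=-\mathbb E[Z_tH_0]=\eta^{-1}v^\top e^{-tN}x,\qquad\mathbb E[Y_tZ_0]=-\mathbb E[Z_tY_0]=v^\top e^{-tN}y. \tag{15}$$
Only the formula for $u(t)=\mathbb E[Y_tZ_0]$ needs an argument. We have $u(0)=0$ and $\mathbb E[Z_tZ_0]=v^\top e^{-tN}(C_Nv+w)$. By (13),
$$u'=-au+\eta\,\mathbb E[H_tZ_0]+\tau\,\mathbb E[Z_tZ_0]=-au+v^\top e^{-tN}(a-N)y .$$
The function $v^\top e^{-tN}y$ solves this initial value problem.

The entry $\Sigma_{YZ}$ is minus the right derivative of $\mathbb E[Y_tZ_0]+\mathbb E[Z_tY_0]$ at zero. It vanishes by (15), and so does $\Sigma_{HZ}$. Also,
$$\Sigma_{YH}=v^\top(a+N)\mathsf C_{\xi Y}-\eta\,v^\top C_Nv-\tau\,\mathbb E[H_0Z_0]=0 .$$

Choose orthonormal coordinates that begin with $Y,H,Z$. The upper left $3\times3$ block of $\Sigma$ is then diagonal. Factor $\Sigma=\Theta\Theta^\top$, with $\Theta$ block lower triangular. Take as its diagonal blocks the symmetric square roots of that block and of its Schur complement. Then $\|\Theta-I\|\le C\eta$.

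Multiplying the process by $\Theta^{-1}$ gives a solution of (1) with $A_2=\Theta^{-1}A_1\Theta$. This only rescales $Y,H,Z$, by factors close to one, so (ii) holds with $\tau'\ge\tau/2$. Finally, $\|A_2-A_0\|\le C\eta$, and $\mathcal W(A_0)$ lies in the convex hull of $\varphi(\bar{\mathbb D})$. This hull is a fixed compact subset of $\operatorname{int}K$. A small fixed $\eta$ therefore gives (i).

**Step 4: the mutual information.** Let $\mathbf C$ be the covariance matrix of the samples of $(Y,H,Z)$. Let $\mathbf C_0$ be the same matrix with the covariances between $(Y,H)$ and $Z$ set to zero. By Lemma 5.3, both are comparable to $\mathbf R\otimes I_3$.

The mutual information is $\frac12\sum(\lambda_i-1-\log\lambda_i)$, where the $\lambda_i\ge c$ are the eigenvalues of $\mathbf C_0^{-1/2}\mathbf C\mathbf C_0^{-1/2}$. It is thus at most
$$C\sum_{\mathbf T}\|\mathbf D\mathbf T\mathbf D^\top\|_F^2 .$$
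Here $\mathbf T$ runs over the cross-covariance matrices of $Y$ with $Z$ and of $H$ with $Z$. The matrix $\mathbf D$ satisfies $\mathbf D\mathbf R\mathbf D^\top=I$ and is given by $(\mathbf Du)_0=u_0$ and $(\mathbf Du)_i=(u_i-\varrho u_{i-1})/\sqrt{1-\varrho^2}$.

By (14) and (15), $\mathbf T_{ij}=u_{i-j}$ for an odd sequence $u$ with $|(u_k)_{k\ge0}|_*\le C\epsilon$. So $\mathbf D\mathbf T\mathbf D^\top$ is antisymmetric. Its entries at $(i,j)$ with $k=i-j\ge1$ and $j\ge1$, and at $(i,0)$ with $i\ge1$, are respectively
$$\frac{(1-\varrho)^2u_k-\varrho\Delta^2(\nabla^2u)_{k-1}}{1-\varrho^2}\qquad\text{and}\qquad\frac{\Delta(\nabla u)_{i-1}+(1-\varrho)u_{i-1}}{\sqrt{1-\varrho^2}} .$$
Since $1-\varrho\asymp\Delta$, the sum of their squares is at most $C(n\Delta+1)\epsilon^2$. This proves (iii). ∎

#### 5.3.2 Partial observation

Let $d'=d-2$, and take $d'$ independent copies of the system of Proposition 5.5. We observe $Y$ and $H$ from the first copy, together with a rotation of the vector $\mathbf Z=(Z^1,\dots,Z^{d'})$ formed from all copies.

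For an $(s-2)$-sparse unit vector $\sigma\in\mathbb R^{d'}$, choose an orthogonal matrix $O_\sigma$ with $O_\sigma e_1=\sigma$. Use $(Y,H,O_\sigma\mathbf Z)$ as the first $d$ coordinates. The drift matrix is an orthogonal conjugate of a direct sum of copies of $A_2$, so Assumption 1 holds. Assumption 2 holds with
$$\theta_\sigma=(a,-\eta',-\tau'\sigma).$$

Let $\bar{\mathbb P}$ be the law under which the samples of $(Y,H)$ and of $\mathbf Z$ have the same marginals but are independent. The $Z^j$ are independent, identically distributed, centred Gaussian processes. Hence $\bar{\mathbb P}$ is invariant under rotations of $\mathbf Z$. The divergence $\mathrm{KL}(\mathbb P_\sigma\|\bar{\mathbb P})$ therefore equals the mutual information in Proposition 5.5(iii).

For $1\le k\le d'$ there is a set of at least two $k$-sparse unit vectors in $\mathbb R^{d'}$, with mutual distances at least $1/2$ and log-cardinality at least $ck\log(ed'/k)$. This is the sparse Varshamov–Gilbert bound (see [19]); for $k\asymp d'$ it follows from a volume argument. For $k=s-2$ we get a set $\mathcal P$ with $\log|\mathcal P|\ge c\ell$.

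Take $\epsilon=c_3r$ with $c_3$ small. All the divergences are then at most $\frac16\log|\mathcal P|$. By Fano's inequality, any guess of a uniformly drawn $\sigma\in\mathcal P$ is wrong with probability at least $1/4$. The points $\theta_\sigma$ are $\tau'/2$ apart. Hence $\mathcal R\ge\tau'/5\ge c\,r^{2/(2+\nu_-)}$.

#### 5.3.3 Full observation

Now let $D=d\ge(sn)^3$. Use the preceding construction with $d'=\lfloor sd^{1/10}\rfloor$, for which $\log|\mathcal P|\ge c\ell$ still holds. It has $k\le Cd'\log d$ hidden coordinates. Add independent scalar processes with drift coefficient $a$ until the total dimension is $d$. Then apply a uniformly random orthogonal matrix to the last $d''=d-d'-2$ coordinates. Every resulting drift matrix is admissible and has first row $(\theta_\sigma,0)$.

Multiply the time series of each of these $d''$ coordinates by $\sqrt{2a}\,\mathbf D$. This operation is invertible and commutes with the rotation. Before the rotation, the added coordinates become independent standard Gaussian vectors in $\mathbb R^{n+1}$. The formerly hidden coordinates become vectors $y_1,\dots,y_k$, with $\mathbb E\|y_j\|^2\le Cn$ by Lemma 5.3.

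Given the unrotated data, the law of the rotated block depends only on its Gram matrix
$$\mathbf W+\sum_{j\le k}y_jy_j^\top .$$
Here $\mathbf W$ is a standard Wishart matrix of size $n+1$ with $d''-k$ degrees of freedom, independent of all copies of the system.

For fixed $y$, we bound the total variation distance between $\mathbf W+yy^\top$ and $\mathbf W$. By rotation invariance, take $y=\|y\|e_1$. The Schur complement $\mathbf W_{11}-\mathbf W_{12}\mathbf W_{22}^{-1}\mathbf W_{21}$ has law $\chi^2_{d''-k-n}$ and is independent of $(\mathbf W_{12},\mathbf W_{22})$; see [16, Theorem 3.2.10]. Adding $yy^\top$ only shifts it by $\|y\|^2$. The $\chi^2_j$ density is unimodal and bounded by $C/\sqrt j$. The distance is therefore at most $C\|y\|^2/\sqrt{d''-k-n}$.

By translation invariance and the triangle inequality, deleting all the terms $y_jy_j^\top$ changes the law of the data by at most
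$$\frac{Ckn}{\sqrt d}\le C\,d^{\frac13+\frac1{10}-\frac12}\log d$$
in total variation. As $r\to0$ we have $n\to\infty$ and hence $d\to\infty$, so this is below $1/16$ for small $r$.

After the deletion, the rotated block is independent of the first $d'+2$ coordinates, and its law does not depend on $\sigma$. The bound of Section 5.3.2 therefore holds with error probability at least $1/4-1/16>1/8$. This completes the proof of (8), and thus of Theorems 2.2 and 2.3. ∎

### 5.4 Proof of the interpolation inequality

Put $\mu=V^{2g}(B_1B_2)^{1-g}$.

**Step 1: a holomorphic weight.** The map $z\mapsto e^{-\Delta z}$ sends $S$ conformally onto $\mathbb D\setminus(-1,0]$. It turns $g$ into the harmonic measure of the unit circle in the ring domain $\mathbb D\setminus e^{-\Delta K}$. Let $\phi$ map this ring conformally onto $\{1<|\zeta|<R\}$, with the unit circle going to the outer circle. Then $|\phi|=R^g$ and $\log R=2\pi/\mathcal E(g)$.

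Horizontal segments of length at most $L$ join the axis to $K$, and $g$ falls from $1$ to $0$ on each. Hence $\mathcal E(g)\ge2\pi/(L\Delta_*)$, and so $R\le C$.

By symmetry, the normal derivative of $g$ vanishes on the slit, so $\arg\phi$ is constant there. We normalize $\phi$ to be positive on the slit. Let $k$ be an integer nearest to $\log(V^2/(B_1B_2))/\log R$, and put
$$\Omega(z)=B_1B_2\,\phi(e^{-\Delta z})^k .$$
Then $\Omega$ is periodic, holomorphic in $\mathbb H\setminus K^\#$ and continuous up to the boundary. It is positive on the sides, and $|\Omega|\asymp\mu$.

**Step 2: a bound on the sides.** Let $\tilde P=P+Q$, so that $E=\tilde P-(z+1)Q$. Apply Cauchy's theorem in $S\setminus K$ to
$$\frac{EQ\,e^{-\Delta z}}{\Omega}\qquad\text{and}\qquad\frac{E\tilde P\,e^{-\Delta z}}{(z+1)\Omega}.$$
Both decay exponentially at infinity. At the points $z=x\pm i\pi/\Delta$, the functions $\tilde P,Q,\Omega$ are real and take the same values on both sides, and $e^{-\Delta z}=-e^{-\Delta x}$. The values of $EQ$ and of $E\tilde P/(z+1)$ on the upper side, minus those on the lower side, are
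$$-\frac{2\pi i}\Delta\,Q^2\qquad\text{and}\qquad-\frac{2\pi i}\Delta\,\frac{\tilde P^2}{|z+1|^2}.$$
Each has constant argument, so there is no cancellation along the sides.

On $\partial K$ we have $|\tilde P|\le CB_1$, since $B_2\le B_1$. Both integrands are therefore bounded by $C$ there. On the axis $1+|\omega|\le C/\Delta$, so the integrals over the axis are at most $C\Delta^{-5}$. It follows that
$$\int_0^\infty\Big(Q^2+\frac{\tilde P^2}{|z+1|^2}\Big)\frac{e^{-\Delta x}}{\mu}\,dx\le C\Delta^{-4}.$$
Let $F$ be either $Q$ or $E/(z+1)$. On each side,
$$\int_0^\infty\frac{|F|^2}{\mu}\,e^{-\Delta x}\,dx\le C\Delta^{-4}. \tag{16}$$

**Step 3: harmonic majorization.** The function $\log(|F|^2/\mu)$ is subharmonic and bounded above in $S\setminus K$. Its value at $z\in\Gamma\setminus K$ is at most the integral of its boundary values against the harmonic measure of $S\setminus K$ at $z$.

On $\partial S$, this measure is dominated by the harmonic measure of $S$. Its density on the axis is at most $C/(1+\omega^2)$, by comparison with $\mathbb H$. Its density on the sides is at most $C\Delta^2e^{-\Delta x/2}$, as one sees from the conformal map $\sinh(\Delta z/2)$ of $S$ onto $\mathbb H$.

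On the axis, $\mu=V^2$ and $|F|\le|P|+|Q|$. Using $\log u\le u$,
$$\log\frac{|F|^2}\mu\le4\log(1+|\omega|)+\frac{|F|^2}{V^2(1+|\omega|)^4},$$
so the axis contributes at most $C$. On the sides,
$$\log\frac{|F|^2}\mu\le\Delta x+4|\log\Delta|+\Delta^4\,\frac{|F|^2e^{-\Delta x}}\mu .$$
By (16), the sides contribute at most $C\Delta(1+|\log\Delta|)+C\Delta^2\le C$.

Finally, $\partial K$ has harmonic measure $1-f(z)$. On it, $|Q|^2/\mu\le B_1/B_2$ and $|E/(z+1)|^2/\mu\le B_2/B_1$. Since $z+1$ is bounded on $\Gamma$, we conclude that
$$|Q|^2\le C\mu\,(B_1/B_2)^{1-f},\qquad|E|^2\le C\mu\,(B_2/B_1)^{1-f}.$$
Substituting $1-f=1-g-h$ gives (5) and (6). ∎
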